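\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\UM}{\mathrm{UM}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\val}{val}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Exact exponents in the nonlinear Dvoretzky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2<D<\Phi\le D+2$. We compute the exact exponent of the largest subset of Euclidean distortion $D$ that can be found in every $n$-point metric space of aspect ratio at most $\Phi$. It is the supremum of the proportion of leaves among rooted trees that satisfy a Kraft inequality. The exponent does not change if Hilbert space is replaced by the class of ultrametrics, or by $L_p$ for any finite $p\ge 1$. Thus in this range nothing is lost by proving the nonlinear Dvoretzky theorem through ultrametrics. For $\Phi\le 4$ the exponent equals $1/\lceil \log(\Phi/2)/\log(D/2)\rceil$, so the phase transition at distortion $2$ is the limit of an infinite sequence of phase transitions.

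The lower bound uses random fragmentation at scales that depend on the metric space. The matching upper bound combines a random metric with a fixed point argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We say that a metric space $(X,d)$ embeds into $L_p$ with \emph{distortion} $D$ if some map $f:X\to L_p$ satisfies $d(x,y)\le \|f(x)-f(y)\|_p\le Dd(x,y)$ for every $x,y\in X$. It embeds into an \emph{ultrametric} with distortion $D$ if $d\le \rho\le Dd$ for some metric $\rho$ on $X$ that obeys $\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$. In search of a metric version of Dvoretzky's theorem~\cite{Dvo}, Bourgain, Figiel and Milman~\cite{BFM} asked how large a subset of an arbitrary $n$-point metric space can be embedded into Hilbert space with distortion $D$. They found subsets of logarithmic size for every $D>1$. The general shape of the answer was later determined by Bartal, Linial, Mendel and Naor.

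\begin{theorem}[\cite{BLMN}]\label{thm:blmn}
Fix $D>1$. In the worst case over $n$-point metric spaces, the largest subset that embeds into Hilbert space with distortion $D$ has cardinality of order $\log n$ if $D<2$. If $D>2$ then for large $n$ its cardinality lies between $n^{c(D)}$ and $n^{C(D)}$, where $0<c(D)\le C(D)<1$.
\end{theorem}

Mendel and Naor~\cite{MN07} showed that the exponent is $1-\Theta(1/D)$ as $D\to\infty$. Naor and Tao~\cite{NT} obtained an explicit exponent for every $D>2$, which is at least $1-2e/D$, and showed that it cannot be improved by their scale-oblivious method. For later developments see~\cite{MN13,Bar,Men}, and see~\cite{BLMN,KK} for subsets of the Hamming cube.

The positive results for general metric spaces in these works all produce subsets that embed into an ultrametric. This suffices, since finite ultrametrics are isometric to subsets of $L_2$~\cite{VT}, and hence of $L_p$. But ultrametrics are very special subsets of Hilbert space, and one would like to know whether the exponent suffers from this restriction. The upper and lower bounds quoted above are too far apart to decide this.

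Here we compute both exponents exactly in a two-parameter range, and find that they are equal. The \emph{aspect ratio} of a finite metric space is its diameter divided by its smallest nonzero distance. Let $R_p(n,D,\Phi)$ be the largest integer $R$ such that every $n$-point metric space of aspect ratio at most $\Phi$ has an $R$-point subset that embeds into $L_p$ with distortion $D$. Define $R_{\UM}(n,D,\Phi)$ in the same way for ultrametrics, so that $R_{\UM}\le R_p$. Both quantities equal $n$ if $D\ge \Phi$. Spaces of bounded aspect ratio are central to the subject: the logarithmic upper bound in Theorem~\ref{thm:blmn} comes from random metrics of aspect ratio $2$, and the proof of the polynomial lower bound in~\cite{BLMN} starts from the case of bounded aspect ratio.

Given a finite rooted tree $T$, let $N(T)$ be its number of vertices and $\ell(T)$ its number of leaves. A leaf is a vertex with no children, and the root has depth $0$. Let $T_v$ be the subtree consisting of $v$ and its descendants.

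\begin{definition}[Admissible tree]\label{def:tree}
Fix $2<D<\Phi$, and write
$$
\kappa(T)\eqdef \sum_{v\ \mathrm{a\ leaf\ of}\ T}\left(\frac{2}{D}\right)^{\mathrm{depth}(v)}.
$$
We call $T$ \emph{proper} if $\kappa(T_v)\le 1$ for every vertex $v$, and \emph{admissible} if in addition $\kappa(T)\le D/\Phi$. Set
$$
\tau(D,\Phi)\eqdef \sup\left\{\frac{\ell(T)}{N(T)}:\ T\ \mathrm{is\ admissible}\right\}.
$$
\end{definition}

A long path is admissible, so $\tau(D,\Phi)>0$. Our main result is the following.

\begin{theorem}[The exact exponent]\label{thm:main}
Fix $2<D<\Phi\le D+2$ and $p\in[1,\infty)$. Then, as $n\to\infty$,
$$
R_{\UM}(n,D,\Phi)=n^{\tau(D,\Phi)+o(1)}\qquad\text{and}\qquad R_p(n,D,\Phi)=n^{\tau(D,\Phi)+o(1)}.
$$
The upper bound $R_p(n,D,\Phi)\le n^{\tau(D,\Phi)+o(1)}$ holds for all $\Phi>D>2$.
\end{theorem}

When the extremal tree is a path or a star, the exponent has a closed form.

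\begin{corollary}\label{cor:explicit}
The common exponent in Theorem~\ref{thm:main} takes the following values.
\begin{enumerate}
\item If $2<D<\Phi\le 4$ then
$$
\tau(D,\Phi)=\left\lceil \frac{\log(\Phi/2)}{\log(D/2)}\right\rceil^{-1}.
$$
\item If $k\ge 2$ is an integer, $2k-2<\Phi\le 2k$ and $\sqrt{(2k-2)\Phi}\le D<\Phi$, then $\tau(D,\Phi)=1-\frac1k$.
\end{enumerate}
\end{corollary}

Part (1) covers every nontrivial distortion $D>2$ when $\Phi\le 4$. As $D$ decreases from $\Phi$ to $2$, the exponent drops through the values $\frac12,\frac13,\frac14,\ldots$. Part (2) gives the price of any improvement over the trivial distortion $\Phi$. It shows that this price jumps at every even integer.

\subsection{The extremal metrics}\label{sec:describe}

Most of the work is in the upper bound, which we deduce from the following statement. We write $[k]=\{1,\ldots,k\}$.

\begin{theorem}[Upper bounds via subadditive weights]\label{thm:weights}
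Fix $\Phi>D>2$, $p\in[1,\infty)$ and integers $1\le s<k$. Let $w:\{0,\ldots,k\}\to[0,\infty)$ be nondecreasing and subadditive, with $w(0)=0$ and $w(1)\ge 1$. Suppose that
\begin{equation}\label{eq:gap}
Dw(j)<\min\{\Phi,2w(j+s)\}\qquad\text{for all } j\in[k-s].
\end{equation}
Then $R_p(n,D,\Phi)\le n^{s/k+o(1)}$.
\end{theorem}

The points of our metric space are words over a large alphabet, divided into $M$ blocks of $k$ letters. At cost $w(j)$ one may change $j$ letters in every block at once, provided that the old and new letters are adjacent in a random graph. As in the random metrics of~\cite{BFM,BLMN}, the random graph is responsible for the factor $2$ in~\eqref{eq:gap}.

Two words can be far apart because of a single block, whereas a Lipschitz map into Hilbert space should hardly notice a single block. On full $\ell_\infty$ grids this is the principle behind metric cotype~\cite{MN08}. We need it on an arbitrary subset of polynomially small density, such as an error-correcting code, where one block may be changeable only together with many others. We show that, once a set of coordinates has been erased, few coordinates of a given block can be unrecoverable from the remaining ones. Which coordinates these are depends on what was erased in the other blocks. We resolve this circularity by a fixed point argument, which is an adaptation of the purification of equilibria in Lipschitz games by Azrieli and Shmaya~\cite{AS}.

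\subsection{Unbounded aspect ratio and the limits of our result}\label{sec:limits}

Following~\cite{NT}, let $\theta^*(D)$ be the optimal exponent for ultrametric subsets when the aspect ratio is unrestricted. Our upper bounds apply to $\theta^*(D)$, and also to its Euclidean counterpart. Taking $\Phi=4$ in Corollary~\ref{cor:explicit} gives $\theta^*(D)\le \log_2(D/2)$ for $2<D<4$. In particular $\theta^*(D)\to 0$ as $D\searrow 2$, which is a question raised in~\cite{NT}. Taking $k=\lfloor D/2\rfloor+1$, $s=k-1$, $w(j)=j$ and $\Phi=2k$ in Theorem~\ref{thm:weights} gives $\theta^*(D)\le 1-1/k$.

These are only by-products, and we do not claim that they are sharp. We have not determined $\theta^*(D)$, or the value of $\limsup_{D\to\infty}D(1-\theta^*(D))$, about which~\cite{NT} also asks. Nor do we know whether the Euclidean and ultrametric exponents agree for all $\Phi$. The assumption $\Phi\le D+2$ is used only in~\eqref{eq:where}, where it ensures that the clusters produced by one fragmentation need not be fragmented again.

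\section{Fragmentation along a tree}\label{sec:frag}

In this section we prove the lower bound in Theorem~\ref{thm:main}, as well as Corollary~\ref{cor:explicit}. Note that if $v_1,\ldots,v_b$ are the children of $v$, where $b\ge 1$, then
\begin{equation}\label{eq:recursion}
\kappa(T_v)=\frac2D\sum_{i=1}^b\kappa(T_{v_i}).
\end{equation}
Call an admissible tree \emph{reduced} if $\kappa(T_v)>D/\Phi$ for every vertex $v$ other than the root.

\begin{lemma}\label{lem:reduced}
The supremum in Definition~\ref{def:tree} may be restricted to reduced trees.
\end{lemma}

\begin{proof}
Fix $0<\theta<\tau(D,\Phi)$, and let $T$ be an admissible tree with $\ell(T)-\theta N(T)>0$ that has the fewest vertices. Suppose that $\kappa(T_v)\le D/\Phi$ for some non-root vertex $v$, and choose such a $v$ of least depth. Then $T_v$ is admissible, so $\ell(T_v)-\theta N(T_v)\le 0$.

If $v$ is the only child of its parent, then by~\eqref{eq:recursion} and the choice of $v$ this parent is the root. Hence $\ell(T)-\theta N(T)\le-\theta$, a contradiction. Otherwise deleting $T_v$ creates no new leaf. It therefore preserves admissibility and does not decrease $\ell-\theta N$, contrary to the minimality of $T$.
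\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By~\eqref{eq:recursion}, every vertex of a reduced tree has fewer than $\Phi/2$ children. If $\Phi\le 4$ then the tree is a path. A path with $N$ vertices is admissible exactly when $(D/2)^N\ge\Phi/2$, and (1) follows. In case (2), a reduced tree has $m\ge 1$ vertices that are not leaves, and $N(T)\le 1+(k-1)m\le km$. So $\ell(T)/N(T)\le 1-1/k$. Equality holds for the star with $k-1$ leaves, which is admissible since $2(k-1)/D\le D/\Phi$.
\end{proof}

Now let $(X,d)$ be an $n$-point metric space whose nonzero distances lie in $[1,\Phi]$. Let $R$ be the largest cardinality of a subset of $X$ that embeds into an ultrametric with distortion $D$. For $t\ge 0$ write $B(x,t)=\{x\}\cup\{y\in X:\ d(x,y)<t\}$. The next lemma is a form of~\cite[Lem.~2.1]{NT}, which in turn builds on~\cite{CKR,MN07}.

\begin{lemma}[One fragmentation]\label{lem:frag}
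Let $\delta>0$ and $0\le r\le D/2$. If $Z\subseteq X$ has diameter at most $D\delta$, then
$$
R\ge\sum_{x\in Z}\frac{|B(x,r)|}{|B(x,r+\delta)|}.
$$
\end{lemma}

\begin{proof}
Order $X$ uniformly at random, and let $c(x)$ be the first point of $B(x,r+\delta)$. The expected size of $S=\{x\in Z:\ c(x)\in B(x,r)\}$ is the sum above. Take distinct $x,y\in S$. If $c(x)$ precedes $c(y)$ then $c(x)\notin B(y,r+\delta)$, and so $\delta\le d(x,y)\le D\delta$. If $c(x)=c(y)$ then $1\le d(x,y)\le \min\{2r,D\delta\}\le D\min\{1,\delta\}$. Set $\rho(x,y)=D\delta$ if $c(x)\ne c(y)$, and $\rho(x,y)=D\min\{1,\delta\}$ otherwise. Then $\rho$ is an ultrametric on $S$ and $d\le\rho\le Dd$.
\end{proof}

Each vertex of a reduced tree supplies a pair of scales for Lemma~\ref{lem:frag}. We show that one of these pairs must suit $X$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix a reduced tree $T$ with root $o$, and put $\delta_v=\Phi\kappa(T_v)/D$. Then $\delta_v\le\Phi/D$ for all $v$, with equality at the leaves. Also $\delta_o\le 1$, and $\delta_v>1$ for $v\ne o$. Put $r_o=0$, and if $v$ has children $v_1,\ldots,v_b$ put $r_{v_i}=\delta_{v_1}+\cdots+\delta_{v_{i-1}}$. By~\eqref{eq:recursion} we have $r_{v_b}+\delta_{v_b}=D\delta_v/2$, and hence
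\begin{equation}\label{eq:where}
r_{v_i}\le \frac{D\delta_v}{2}-\delta_{v_b}<\frac\Phi2-1\le\frac D2.
\end{equation}

Consider the radii $t$ of the form $r_v$ or $r_v+\delta_v$. By the pigeonhole principle there are powers of two $m(t)$, and a set $Y\subseteq X$ with $|Y|\ge n/(\log_2(2n))^{2N(T)}$, such that $m(t)\le|B(x,t)|<2m(t)$ for each of these radii and every $x\in Y$. Note that $m(t)=1$ when $t\le 1$. Define
$$
G_v\eqdef\frac{m(r_v+\delta_v)}{m(r_v)},\qquad Q\eqdef\frac{2nR}{|Y|}.
$$
By Lemma~\ref{lem:frag} and~\eqref{eq:where}, every $Z\subseteq Y$ of diameter at most $D\delta_v$ satisfies $G_v\ge|Z|/(2R)$.

If $v$ is a leaf we may take $Z=Y$, which gives $G_v\ge n/Q$. Suppose that $v$ has children $v_1,\ldots,v_b$. Since
$$
\sum_{z\in X}|Y\cap B(z,D\delta_v/2)|=\sum_{x\in Y}|B(x,D\delta_v/2)|\ge |Y|\,m(D\delta_v/2)=|Y|\prod_{i=1}^bG_{v_i},
$$
a suitable choice of $Z=Y\cap B(z,D\delta_v/2)$ gives $G_v\ge Q^{-1}\prod_iG_{v_i}$. By induction from the leaves,
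$$
1=G_o\ge n^{\ell(T)}Q^{-N(T)}.
$$
Thus $R\ge n^{\ell(T)/N(T)-o(1)}$, uniformly in $X$. Lemma~\ref{lem:reduced} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:weights}}\label{sec:weights}

The data $D,\Phi,p,k,s,w$ are fixed throughout this section. We first choose a large integer $M$, and then let $q\to\infty$. Put $I=[M]\times[k]$ and $X=[q]^I$. The elements of $I$ are called \emph{coordinates}, and $\{i\}\times[k]$ is the $i$th \emph{block}. A subset of $I$ is \emph{$j$-thin} if it has at most $j$ elements in each block.

\subsection{The random metric}

Let $\Gamma$ be a graph with vertex set $I\times[q]$, and let $C\subseteq I$. Suppose that $x,y\in X$ satisfy $x_c\ne y_c$ for all $c\in C$. We say that $x,y$ are \emph{complete on $C$} if $(c,x_c)$ is adjacent to $(c',y_{c'})$ for all $c,c'\in C$. We say that they are \emph{anticomplete on $C$} if none of these $|C|^2$ pairs is adjacent. Both relations are symmetric in $x$ and $y$.

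For each $j\in[k]$, join distinct $x,y\in X$ by a \emph{step} of length $w(j)$ if the set on which they differ is $j$-thin and they are complete on it. Let $d(x,y)$ be the minimum of $\Phi$ and the length of a shortest path of steps from $x$ to $y$ (which is $\infty$ if there is no path). Then $d$ is a metric whose nonzero values lie in $[1,\Phi]$.

\begin{lemma}[Far pairs]\label{lem:far}
If $x,y$ are anticomplete on a subset $C$ of one block, then $d(x,y)\ge\min\{\Phi,2w(|C|)\}$.
\end{lemma}

\begin{proof}
Consider a path from $x$ to $y$. Call a step a departure if it changes some $c\in C$ from the value $x_c$, and an arrival if it changes some $c'\in C$ to the value $y_{c'}$. No step is both, since this would make $(c,x_c)$ adjacent to $(c',y_{c'})$. Every $c\in C$ is changed by a departure, and a $j$-thin step changes at most $j$ elements of $C$. As $w$ is nondecreasing and subadditive, the departures have total length at least $w(|C|)$. The same holds for the arrivals.
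\end{proof}

Put $t=\lceil(\log q)^2\rceil$. From now on $\Gamma$ is a graph given by the following lemma.

\begin{lemma}[Mixing lemma]\label{lem:mix}
For large $q$ there is a graph $\Gamma$ with the following property. Let $x,y$ be independent and identically distributed random points of $X$. Let $u,v$ be maps from the support of their law to the ball of radius $L$ in a Hilbert space, and let $C\subseteq I$. If $\mathscr E$ is the event that $x,y$ are complete on $C$, or the event that they are anticomplete on $C$, then
$$
\left|\E\left[\1_{\mathscr E}\langle u(x),v(y)\rangle\right]-2^{-|C|^2}\langle\E u(x),\E v(y)\rangle\right|\le L^2\Big(t^{-1/8}+2t^2\sum_{c\in C}\Pr[x_c=y_c]\Big).
$$
\end{lemma}

\begin{proof}
The case $C=\emptyset$ is trivial. Include each edge of $\Gamma$ independently with probability $1/2$. Call a sequence $x^1,\ldots,x^t,y^1,\ldots,y^t\in X$ \emph{scattered} if its $2t$ values at $c$ are distinct for every $c\in C$. Given a sequence, define a $t\times t$ matrix by $W_{ab}=\1_{\mathscr E}(x^a,y^b)-2^{-|C|^2}$. For a scattered sequence the entries of $W$ depend on disjoint sets of edges, so they are independent and have mean zero. By Hoeffding's inequality, for unit vectors $\alpha,\beta\in\R^t$,
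$$
\Pr\left[|\langle W\alpha,\beta\rangle|>t^{7/8}/2\right]\le 2e^{-t^{7/4}/2}.
$$
The unit sphere has a $\frac14$-net of size at most $9^t$, and the operator norm $\|W\|$ is at most twice the maximum of $|\langle W\alpha,\beta\rangle|$ over this net. There are at most $2^{|I|+1}q^{2t|I|}=e^{O(t^{3/2})}$ choices of $C$, $\mathscr E$ and the sequence. So for large $q$ we can fix $\Gamma$ such that $\|W\|\le t^{7/8}$ for all choices in which the sequence is scattered.

Now let $x^1,\ldots,y^t$ be independent copies of $x$. The difference that we wish to bound is the expectation of $t^{-2}\sum_{a,b}W_{ab}\langle u(x^a),v(y^b)\rangle$. In absolute value this random variable is always at most $L^2$, and it is at most $t^{-2}\|W\|tL^2\le t^{-1/8}L^2$ if the sequence is scattered. The sequence fails to be scattered with probability at most $\binom{2t}{2}\sum_{c\in C}\Pr[x_c=y_c]$.
\end{proof}

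\subsection{Free coordinates}

We use the geometry of $L_p$ only through the next lemma. For $p=2$ it follows at once by expanding the square.

\begin{lemma}\label{lem:kernel}
For every bounded set $K\subseteq L_p$ and every $\e>0$ there are bounded maps $\Psi,\Theta$ from $K$ to a Hilbert space such that $\big|\|f-g\|_p^p-\langle\Psi(f),\Theta(g)\rangle\big|\le\e$ for all $f,g\in K$.
\end{lemma}

\begin{proof}
For $a\in\R$ let $\chi_a=\1_{(0,a)}$ if $a\ge0$, and $\chi_a=-\1_{(a,0)}$ otherwise. For $b\in\R$ let $h_b$ be the derivative of $\sigma\mapsto|\sigma-b|^p-|\sigma|^p$. Then
$$
|a-b|^p-|a|^p-|b|^p=\int_\R\chi_a(\sigma)h_b(\sigma)\,d\sigma.
$$
Fix $\eta\in(0,\frac12)$. We have $|h_b(\sigma)|\le C_p|b|^{p-1}$ for $|\sigma|<\eta|b|$, and $|h_b(\sigma)|\le C_p\eta|\sigma|^{p-1}$ for $|\sigma|>|b|/\eta$. Restricting the integral to $\eta|b|\le|\sigma|\le|b|/\eta$ therefore changes it by at most $C_p\eta(|a|^p+|b|^p)$. The restricted integral is the inner product in $L_2(\R)$ of
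$$
|\sigma|^{\frac{p-1}2}\chi_a(\sigma)\qquad\text{and}\qquad|\sigma|^{-\frac{p-1}2}h_b(\sigma)\1_{\{\eta|b|\le|\sigma|\le|b|/\eta\}}.
$$
By homogeneity, the squared norms of these functions are $|a|^p/p$ and $C_{p,\eta}|b|^p$. Take $a=f(\omega)$ and $b=g(\omega)$, and integrate over $\omega$. Finally append the coordinates $(\|f\|_p^p,1)$ and $(1,\|g\|_p^p)$, respectively, and choose $\eta$ small enough.
\end{proof}

Let $S\subseteq X$ embed into $L_p$ with distortion $D$. After a translation, its image lies in the ball of radius $D\Phi$. Apply Lemma~\ref{lem:kernel} to this ball, with $3\e$ equal to the smallest difference between the $p$th powers of the two sides of~\eqref{eq:gap}. Subtract $(Dw(j))^p+\e$ from the inner product by means of one extra coordinate, and divide by $\e$. For each $j\in[k-s]$ we obtain maps $u_j,v_j$ from $S$ to the ball of radius $L$ in a Hilbert space such that, for all $x,y\in S$,
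\begin{equation}\label{eq:sep}
\langle u_j(x),v_j(y)\rangle\ \begin{cases}\le 0&\text{if } d(x,y)\le w(j),\\ \ge 1&\text{if } d(x,y)\ge\min\{\Phi,2w(j+s)\}.\end{cases}
\end{equation}
The constant $L$ does not depend on $M$, $q$ or $S$.

For $B\subseteq I$, partition $S$ into \emph{$B$-classes}: two points are in the same class if they agree outside $B$. A coordinate $c$ is \emph{free for $B$} if two points of some $B$-class differ at $c$. Such a coordinate belongs to $B$, and it is free for every superset of $B$. Give $S$ the uniform probability measure, and let $P_B$ be the orthogonal projection that averages a Hilbert space-valued function over each $B$-class.

We next pass to a subset on which free coordinates are very far from constant. This step is in the spirit of F\"uredi's delta-system method~\cite{Fur}. We claim that, at the cost of decreasing $|S|$ by a factor $q^{o(1)}$, we may assume that
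\begin{equation}\label{eq:regular}
\Pr[x_c=y_c]\le t^{-3}\quad\text{whenever $c$ is free for $B$,}
\end{equation}
where $x$ is uniform in $S$ and $y$ is uniform in the $B$-class of $x$. Indeed, if~\eqref{eq:regular} fails for $(B,c)$, then in each $B$-class choose a most frequent value of the coordinate $c$ and keep only the points that take it. Since $\sum_ip_i^2\le\max_ip_i$ for every probability vector, we keep at least $t^{-3}|S|$ points. The coordinate $c$ is not free for $B$ in the new set, nor in any of its subsets. So the process stops after at most $|I|2^{|I|}$ rounds, which proves the claim. From now on $S$ denotes the resulting set.

Define
$$
\psi_j(B)\eqdef\E\|u_j-P_Bu_j\|^2+\E\|v_j-P_Bv_j\|^2\in[0,2L^2],\qquad \gamma\eqdef\frac{2^{-k^2}}{8kL}.
$$
If $A\subseteq B$ then $P_BP_A=P_B$, and hence
\begin{equation}\label{eq:pyth}
\psi_j(B)-\psi_j(A)=\E\|P_Au_j-P_Bu_j\|^2+\E\|P_Av_j-P_Bv_j\|^2.
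\end{equation}
In particular $\psi_j$ is nondecreasing.

\begin{lemma}[Few free coordinates]\label{lem:walk}
Let $q$ be large in terms of $M,k,L$. Let $j\in[k-s]$, and let $A\subseteq I$ be $j$-thin and disjoint from the $i$th block. Then fewer than $j+s$ coordinates $c$ of the $i$th block have the following property: $c$ is free for some $B\supseteq A$ with $\psi_j(B)-\psi_j(A)\le\gamma^2$.
\end{lemma}

\begin{proof}
Write $U=P_Au_j$ and $V=P_Av_j$. We first show that if $z$ is uniform in $S$ then
\begin{equation}\label{eq:diagonal}
\E\,\langle U(z),V(z)\rangle_+=o(1)\qquad\text{as }q\to\infty,
\end{equation}
where $a_+=\max\{a,0\}$. Let $C_0\subseteq A$ be the set of coordinates that are free for $A$. Two points of an $A$-class agree outside $C_0$. If they are complete on $C_0$ then their distance is at most $w(j)$, so the first case of~\eqref{eq:sep} applies. Apply Lemma~\ref{lem:mix} to independent uniform points $x,y$ of one class. On this class it gives
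$$
2^{-|C_0|^2}\langle U,V\rangle_+\le L^2\Big(t^{-1/8}+2t^2\sum_{c\in C_0}\Pr[x_c=y_c]\Big).
$$
Averaging over the classes and using~\eqref{eq:regular} yields~\eqref{eq:diagonal}.

Suppose now that $C$ is a set of $h=j+s\le k$ coordinates of the $i$th block with the stated property, witnessed by $B_1,\ldots,B_h$. Let $z_0$ be uniform in $S$, and for $l\in[h]$ let $z_l$ be uniform in the $B_l$-class of $z_{l-1}$. Put $x=z_h$. Let $y$ be the endpoint of a second such walk from $z_0$, independent of the first given $z_0$.

Each $z_l$ is uniform in $S$, and $P_{B_l}u_j$ takes the same value at $z_{l-1}$ and $z_l$. By~\eqref{eq:pyth} we get $\E\|U(z_l)-U(z_{l-1})\|\le2\gamma$. Thus $\E\|U(x)-U(z_0)\|\le 2k\gamma$, and similarly $\E\|V(y)-V(z_0)\|\le2k\gamma$. Together with~\eqref{eq:diagonal}, this gives
\begin{equation}\label{eq:small}
\E\,\langle U(x),V(y)\rangle_+\le 4kL\gamma+o(1)=2^{-k^2-1}+o(1).
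\end{equation}

To bound the same expectation from below, fix $c\in C$ and define $\phi:S\to\R^q$ by $\phi(z)=e_{z_c}$, where $e_1,\ldots,e_q$ is the standard basis. Let $l$ be the largest index for which $c$ is free for $B_l$. The projections with larger index fix $\phi$, so by~\eqref{eq:regular},
$$
\Pr[x_c=y_c]=\E\|P_{B_1}\cdots P_{B_h}\phi\|^2\le\E\|P_{B_l}\phi\|^2\le t^{-3}.
$$
Apply Lemma~\ref{lem:mix} conditionally on $z_0$, with $u=v=1$, and average over $z_0$. It follows that $x,y$ are anticomplete on $C$ with probability at least $2^{-k^2}-o(1)$. Suppose that this happens. As $A$ is disjoint from $C$, every $x'$ in the $A$-class of $x$ and every $y'$ in the $A$-class of $y$ are also anticomplete on $C$. Lemma~\ref{lem:far} and~\eqref{eq:sep} give $\langle u_j(x'),v_j(y')\rangle\ge1$, and averaging over $x',y'$ gives $\langle U(x),V(y)\rangle\ge1$. This contradicts~\eqref{eq:small}.
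\end{proof}

\subsection{Choosing the coordinates to erase}

Put $m=k-s$, and let $\Sigma$ be the set of injective maps from $[m]$ to $[k]$. An element $a\in\Sigma^M$ lists $m$ coordinates in each block. For $J\subseteq[M]$ and $0\le j\le m$, define the $j$-thin set
$$
H_j(a,J)\eqdef\{(i,a_i(l)):\ i\in[M]\setminus J,\ 1\le l\le j\}.
$$
Put $r=\lceil M^{2/3}\rceil$, and call $a,a'\in\Sigma^M$ \emph{close} if $a_i\ne a'_i$ for at most $r$ indices $i$.

We discard a few blocks in order to make $\psi_j$ stable under small changes of $a$. Let $\Lambda=\lceil2L^2/\gamma^2\rceil$ and $r_l=(4k)^lr$. For $j\in[m]$ and $0\le l<\Lambda$, fix a set $J_{j,l}(a)$ that minimizes $\psi_j(H_j(a,J))$ subject to $|J|\le r_l+r$. Let $J(a)$ be the union of these $m\Lambda$ sets, and write $H_j(a)=H_j(a,J(a))$. Since $\Lambda$ does not depend on $M$ or $q$,
\begin{equation}\label{eq:discard}
|J(a)|=O(M^{2/3}).
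\end{equation}

\begin{lemma}[Stability]\label{lem:stable}
For $a\in\Sigma^M$, $i\in[M]$ and $j\in[m]$, let $F_{ij}(a)$ be the set of $\omega\in[k]$ such that $(i,\omega)$ is free for $H_j(a')$ for some $a'$ close to $a$. Then $|F_{ij}(a)|<j+s$.
\end{lemma}

\begin{proof}
Let $\mu_l$ be the minimum of $\psi_j(H_j(a,J))$ over $|J|\le r_l$. Since $2L^2\ge\mu_0\ge\cdots\ge\mu_\Lambda\ge0$, there is $l<\Lambda$ with $\mu_l-\mu_{l+1}\le\gamma^2$.

Suppose that $\omega_1,\ldots,\omega_h\in F_{ij}(a)$ are distinct, where $h=j+s$, and let $a^1,\ldots,a^h$ be their witnesses. For $b\in[h]$ let $\Delta_b\subseteq[M]$ be the set on which $a^b$ differs from $a$, and put $B_b=H_j(a^b,J_{j,l}(a^b))$. Then $B_b\supseteq H_j(a^b)$, so $(i,\omega_b)$ is free for $B_b$. If $J$ attains $\mu_l$, then $|J\cup\Delta_b|\le r_l+r$ and $H_j(a^b,J\cup\Delta_b)\subseteq H_j(a,J)$. The choice of $J_{j,l}(a^b)$ therefore gives $\psi_j(B_b)\le\mu_l$. Now define
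$$
J^*=\{i\}\cup\bigcup_{b=1}^h\left(\Delta_b\cup J_{j,l}(a^b)\right),\qquad A=H_j(a,J^*).
$$
We have $|J^*|\le1+k(r_l+2r)\le r_{l+1}$, so $\psi_j(A)\ge\mu_{l+1}$. The set $A$ is $j$-thin, is disjoint from the $i$th block, and is contained in every $B_b$. As $\psi_j(B_b)-\psi_j(A)\le\gamma^2$ for every $b$, this contradicts Lemma~\ref{lem:walk}.
\end{proof}

The proof of the next lemma follows the method of~\cite{AS}: find a mixed fixed point, and then sample from it.

\begin{lemma}[Approximate fixed points]\label{lem:fixed}
Let $M$ be large in terms of $|\Sigma|$, and let $g_1,\ldots,g_M:\Sigma^M\to\Sigma$ be arbitrary maps. There is $a\in\Sigma^M$ such that for each $i\in[M]$ we have $a_i=g_i(a')$ for some $a'$ close to $a$ (which may depend on $i$).
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma$ let $\rho_{i\sigma}(a)$ be the Hamming distance from $a$ to $g_i^{-1}(\sigma)$, taken to be $M$ if this set is empty. Consider $M$-tuples $\pi=(\pi_1,\ldots,\pi_M)$ of probability measures on $\Sigma$, and write $\E_\pi$ for expectation under their product. To $\pi$ associate the set of tuples $\pi'$ such that each $\pi'_i$ is supported on the minimizers of $\sigma\mapsto\E_\pi\rho_{i\sigma}$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem~\cite{Kak}, some $\pi$ belongs to its own image.

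Changing one entry of $a$ changes $\rho_{i\sigma}(a)$ by at most $1$. By the bounded differences inequality~\cite{McD}, $\rho_{i\sigma}$ deviates from its mean by more than $r/2$ with probability at most $2e^{-r^2/(2M)}$. For large $M$ we have $2M|\Sigma|e^{-r^2/(2M)}<1$. So there is a point $a$ in the support of the product measure at which every $\rho_{i\sigma}$ is within $r/2$ of its mean.

Fix $i$. For $\sigma=g_i(a)$ we have $\rho_{i\sigma}(a)=0$, and hence $\E_\pi\rho_{i\sigma}\le r/2$. Since $a_i$ is a minimizer, $\E_\pi\rho_{ia_i}\le r/2$ as well. Thus $\rho_{ia_i}(a)\le r<M$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
For each $a\in\Sigma^M$ and $i\in[M]$, choose $g_i(a)\in\Sigma$ such that $g_i(a)(j)\notin F_{ij}(a)$ for all $j\in[m]$. This can be done greedily in the order $j=m,m-1,\ldots,1$. Indeed, by Lemma~\ref{lem:stable} at least $m-j+1$ elements of $[k]$ lie outside $F_{ij}(a)$, and only $m-j$ elements have already been used.

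Let $a$ be given by Lemma~\ref{lem:fixed}. For each $i$ there is $a'$ close to $a$ with $a_i(j)\notin F_{ij}(a')$ for all $j$. Closeness is symmetric, so $(i,a_i(j))$ is not free for $H_j(a)$. In other words, two points of $S$ that agree outside $H_j(a)$ also agree outside $H_{j-1}(a)$. Since $H_0(a)=\emptyset$, a point of $S$ is determined by its coordinates outside $H_m(a)$. By~\eqref{eq:discard},
$$
|S|\le q^{kM-m(M-|J(a)|)}\le q^{sM+O(M^{2/3})}.
$$
Recall that we lost a factor $q^{o(1)}$ in arranging~\eqref{eq:regular}. Given $n$, take $q=\lceil n^{1/(kM)}\rceil$ and consider any $n$-point subset of $X$. We conclude that
$$
\limsup_{n\to\infty}\frac{\log R_p(n,D,\Phi)}{\log n}\le\frac sk+O(M^{-1/3}).
$$
Letting $M\to\infty$ proves the theorem.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Fix $\Phi>D>2$ and write $\tau=\tau(D,\Phi)$. We may assume that $\tau<1$. Let $s,k\in\N$ satisfy $\tau<s/k<1$. By Theorem~\ref{thm:weights}, it suffices to construct a weight $w$ that satisfies~\eqref{eq:gap}.

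Define $\val(T)=k\ell(T)-sN(T)$, and let $\mathscr T$ be the set of proper trees with $\val(T)>0$, up to isomorphism. The one-vertex tree belongs to $\mathscr T$ and has value $k-s$. No member of $\mathscr T$ is admissible, so $\kappa(T)>D/\Phi$ for all $T\in\mathscr T$.

The set $\mathscr T$ is finite. To see this, fix $h\in\N$ with $(2/D)^h\le D/\Phi$. Adding a path of $h$ vertices above the root of a proper tree makes it admissible. Hence every $T\in\mathscr T$ satisfies
$$
\frac skN(T)<\ell(T)\le\tau\,(N(T)+h),
$$
which bounds $N(T)$.

The \emph{join} of $T_1,\ldots,T_b$ is the tree obtained by making their roots the children of a new root. For $\eta\in(0,1)$ and any tree $T$, put
$$
\lambda(T)\eqdef\frac\Phi D\,\kappa(T)(1-\eta)^{N(T)}.
$$
If $T$ is the join of $T_1,\ldots,T_b$, then $N(T)>N(T_i)$ for every $i$. So, using~\eqref{eq:recursion},
\begin{equation}\label{eq:join}
\lambda(T)<\frac2D\sum_{i=1}^b\lambda(T_i),\qquad\val(T)=\sum_{i=1}^b\val(T_i)-s.
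\end{equation}
Since $\mathscr T$ is finite, we can choose $\eta$ so small that two conditions hold. First, $\lambda(T)\ge1$ for all $T\in\mathscr T$. Second, $\lambda(T)\ge\Phi/D$ whenever $T$ is a join of at most $k$ members of $\mathscr T$ (repetitions allowed) and $\kappa(T)>1$. For $0\le j\le k$ define
$$
w(j)\eqdef\min\Big\{\sum_{i=1}^b\lambda(T_i):\ b\ge0,\ T_1,\ldots,T_b\in\mathscr T,\ \sum_{i=1}^b\val(T_i)\ge j\Big\}.
$$
The values of the trees in $\mathscr T$ are positive integers, so the minimum is attained with $b\le j$. The function $w$ is nondecreasing and subadditive, $w(0)=0$, and $w(1)\ge1$.

Fix $j\in[k-s]$. The one-vertex tree shows that $w(j)<\Phi/D$. Next let $T_1,\ldots,T_b$ attain $w(j+s)$, where $1\le b\le k$, and let $T$ be their join. By~\eqref{eq:join} we have $\val(T)\ge j$ and $D\lambda(T)<2w(j+s)$. If $\kappa(T)\le1$ then $T\in\mathscr T$, and so $w(j)\le\lambda(T)$. If $\kappa(T)>1$ then $w(j)<\Phi/D\le\lambda(T)$. In both cases $Dw(j)<2w(j+s)$. This establishes~\eqref{eq:gap}, and completes the proof of Theorem~\ref{thm:main}.
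\qed

\end{document}
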